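# Floquet engineering of exact nearest-neighbor interactions in systems of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A modulated field gradient can make a long-range spin exchange $J/r^\alpha$ approximately short range. We give a closed-form waveform, based on Kepler's equation, whose Floquet Hamiltonian is exactly nearest neighbor, with a strength up to the optimal value $J/2d$ in $d$ dimensions. We then prove that the many-body dynamics follows this Hamiltonian at a frequency $\Omega$ that does not grow with system size. This includes non-summable interactions, for which existing Floquet bounds diverge. In one dimension and for every $\alpha>0$, the error in local observables is $O(J/\Omega)$ for all initial states, and the heating time is at least exponential in $\Omega/J$. For $M$ spins with all-to-all interactions, the error is $O(J\ln M/\Omega)$, and the logarithm cannot be removed. In $d$ dimensions, a size-independent drive works for all $\alpha>d-1$, which includes three-dimensional dipolar lattices.

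## I. Introduction

An analog quantum simulator is useful when it reproduces a chosen model at sizes that classical computers cannot reach. Simulators made of ions, molecules, Rydberg atoms, or atoms in a cavity have interactions that decay as $1/r^\alpha$, while many models of interest couple only neighboring sites. One would like to remove the tail with global controls, in a way that keeps working as the system grows.

Lee [1] showed that a periodically modulated field gradient suppresses the tail of an $XX$ interaction. That proposal has two limitations. First, the tail is reduced but not cancelled, and the multifrequency waveforms are optimized numerically. Second, its rigorous justification is the theory of Floquet prethermalization [2–5], which requires $\Omega$ to exceed the total interaction strength of one spin. On a lattice of side $M$, that strength grows as $JM^{d-\alpha}$ for $\alpha<d$ and as $J\ln M$ for $\alpha=d$. The theory therefore gives no size-independent guarantee for ion chains with $\alpha\le1$, for cavities, or for three-dimensional dipoles. The extension to $\alpha>d/2$ in Ref. [6] concerns random couplings, high temperature, and linear response.

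In this paper we remove both limitations. An explicit waveform cancels the whole tail in the Floquet Hamiltonian. Our main result is that the true dynamics follows this Hamiltonian uniformly in system size, for every initial state, well into the non-summable regime. For a chain, the sufficient frequency drops from order $JM^{1-\alpha}$ to order $J$ when $0<\alpha<1$, and from $JM$ to $J\ln M$ when $\alpha=0$. The proof uses a new averaging theorem, in which the Fourier components of the drive need only be $p$-summable for some finite $p$.

Other methods also cancel unwanted couplings at the level of the average Hamiltonian. These include addressed pulse sequences [7], gradient pulses [8], and a static gradient combined with a modulated coupling strength [9–11]. Time-optimal pulse design was studied recently in Ref. [12], where dynamical errors are controlled by Trotter bounds that grow with system size. Our waveform is a change of clock that maps gradient modulation onto coupling modulation, so our bounds also cover the nearest-neighbor spin models of Refs. [9–11]. It is also related to exact dynamical localization [13], which cancels all hoppings. Our proof uses Treschev's continuous averaging [14], known in Floquet theory as the flow equation with the Toda generator [15,16]. What is new is a volume-independent convergence estimate for this flow with non-summable initial data.

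We begin with chains and then turn to higher dimensions. The proofs of Theorems 1 and 3 are in the Supplemental Material.

## II. 1D model

Following Ref. [1], consider an open chain of $M\ge3$ spins,

$$
H(t)=\sum_n\sum_{r\ge1}J_r\left(\sigma^x_n\sigma^x_{n+r}+\sigma^y_n\sigma^y_{n+r}\right)+\frac{\dot\theta(t)}{2}\sum_n n\,\sigma^z_n , \tag{1}
$$

with $J_r=J/|r|^\alpha$, $J>0$, and $\theta(0)=0$. We set $J_0=0$. The couplings are not rescaled with $M$.

In the frame defined by $U(t)=\exp[-\frac i2\theta(t)\sum_n n\sigma^z_n]$, the Hamiltonian is

$$
H'(t)=2\sum_{r}J_r\,e^{ir\theta(t)}\,T_r,\qquad T_r=\sum_n\sigma^+_{n+r}\sigma^-_n . \tag{2}
$$

The Floquet Hamiltonian $H_F$ is the time average of Eq. (2). It has couplings $\beta_rJ_r$, where $\beta_r$ is the average of $e^{ir\theta(t)}$.

### A. Linear gradient: Kepler waveform

Choose $0<\eta\le1$ and define $\theta(t)$ by Kepler's equation,

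$$
\Omega t=\theta+\eta\sin\theta . \tag{3}
$$

Since $\Omega\,dt=(1+\eta\cos\theta)\,d\theta$,

$$
\beta_r=\int_0^{2\pi}\frac{d\theta}{2\pi}\,(1+\eta\cos\theta)\,e^{ir\theta}=
\begin{cases}\eta/2,&|r|=1,\\ 0,&|r|\ge2.\end{cases} \tag{4}
$$

Thus $H_F$ is exactly the nearest-neighbor $XX$ chain, for every $\alpha$ and $M$. For $\eta<1$, Bessel's solution of Eq. (3) gives the gradient to be applied:

$$
\dot\theta=\frac{\Omega}{1+\eta\cos\theta}=\Omega\Big[1+2\sum_{k\ge1}(-1)^k\mathcal J_k(k\eta)\cos k\Omega t\Big]. \tag{5}
$$

At $\eta=1$ the gradient has an integrable singularity. At the stroboscopic times $t=2\pi m/\Omega$, the laboratory and rotating frames coincide.

Reference [1] measures the residual tail by a parameter $\delta$. For $\alpha=3$, it reports $\delta=0.053$ at $\beta_1=0.11$ with a single-frequency gradient, and $\delta=0.0013$ at $\beta_1=0.49$ with an added running lattice. Equation (3) gives $\delta=0$ for every $\beta_1\le1/2$, using a gradient alone.

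The waveform is optimal in two respects.

*Coupling strength.* Suppose arbitrary site-dependent $z$ fields produce phases $\phi_n(t)$ and an exact nearest-neighbor profile. Averaging $|\sum_n(-1)^ne^{i\phi_n}|^2\ge0$ over time gives $M-2(M-1)\beta_1\ge0$. Hence $\beta_1\le1/2$ as $M\to\infty$, even with individual addressing. This is the standard positivity argument [12,17].

*Peak gradient.* Suppose a waveform of period $2\pi/\Omega$ satisfies Eq. (4) for all $r$, with $\eta<1$. The $\beta_r$ determine the distribution of $\theta$ modulo $2\pi$, so the time spent in an arc $d\theta$ is $(1+\eta\cos\theta)d\theta/\Omega$. Every arc is covered, which takes a time at least $d\theta/\max|\dot\theta|$. Taking $\theta=\pi$ gives $\max|\dot\theta|\ge\Omega/(1-\eta)$, and Eq. (5) attains this value.

### B. Linear gradient: Chains of any length

We now ask whether the system actually evolves with $H_F$. Use $s=\theta/\Omega$ as the time variable, so that $|s-t|\le1/\Omega$. The rotating-frame propagator $V$ obeys $i\partial_sV=h(\Omega s)V$ exactly, where

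$$
h(\theta)=\sum_k h_ke^{ik\theta},\qquad h_k=2J_kT_k+\eta\,(J_{k-1}T_{k-1}+J_{k+1}T_{k+1}), \tag{6}
$$

and $h_0=H_F$.

For an interaction $\Phi=\sum_Z\Phi_Z$, with $\Phi_Z$ acting on the set of sites $Z$, define the local norm

$$\|\Phi\|_*=\max_x\sum_{Z\ni x}\|\Phi_Z\|.$$

Since $\|T_r\|_*\le2$, we have $\|h_k\|_*\le CJ(1+|k|)^{-\alpha}$, with $C$ depending only on $\alpha$. For $\alpha\le1$, the sum over $k$ diverges with $M$.

However, the long hops sit at high harmonics, so their first-order effect $\sum_{k\neq0}\|h_k\|_*/|k|$ is finite for all $\alpha>0$. The difficulty is that several long hops can combine into a resonant process at any order. The following theorem controls all orders. It allows real frequencies, which we need in Sec. III.

For $h(\theta)=\sum_\nu h_\nu e^{i\nu\theta}$ and $1<p<\infty$, define

$$
\|h\|_{[p]}=\Big[\int dx\,\Big(\sum_{x\le\nu<x+1}\|h_\nu\|_*\Big)^p\Big]^{1/p}. \tag{7}
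$$

For integer frequencies this equals $(\sum_\nu\|h_\nu\|_*^p)^{1/p}$.

**Theorem 1 (averaging).** *On a box of $N$ sites in $\mathbb Z^d$, let $h(\theta)$ have finitely many real frequencies and two-body components with $h_{-\nu}=h_\nu^\dagger$ term by term. Let $h_0$ couple only nearest neighbors. Suppose that*

$$
\|h\|_{[p]}\le g,\qquad \sum_{\nu\ne0}\frac{\|h_\nu\|_*}{|\nu|}\le G,
$$

*and set $\lambda=(pg+G)/\Omega$. Let $i\partial_sV=h(\Omega s)V$ with $V(0)=1$. There are constants $C,c>0$, depending only on $d$, such that the following hold for all $s\ge0$.*

*(a) For every operator $A$ supported in a cube of side $L$,*

$$
\|V^\dagger AV-e^{ih_0s}Ae^{-ih_0s}\|\le C\lambda\,(1+gs)(L+gs)^d\,\|A\| .
$$

*(b) If all frequencies are integers, one may take $G=2pg$, and*

$$
N^{-1}\|V^\dagger h_0V-h_0\|\le Cg\,\big(\lambda+gs\,e^{-c\Omega/g}\big).
$$

Applying this to the Kepler drive gives our main result for chains.

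**Theorem 2.** *Let $\lambda=J/\Omega$ if $\alpha>0$, and $\lambda=J\ln M/\Omega$ if $\alpha=0$. There are $C,c>0$, depending only on $\alpha$, such that for all $M,\eta,\Omega,t$ and every $A$ acting on $L$ consecutive sites,*

$$
\|V^\dagger AV-e^{iH_Ft}Ae^{-iH_Ft}\|\le C\lambda\,(1+Jt)(L+Jt)\,\|A\|, \tag{8}
$$

$$
M^{-1}\|V^\dagger H_FV-H_F\|\le CJ\big(\lambda+Jt\,e^{-c\Omega/J}\big). \tag{9}
$$

*Proof.* For $\alpha>0$, take $p=1+1/\alpha$. Then $\|h\|_{[p]}^p\le (CJ)^p\sum_k(1+|k|)^{-1-\alpha}$, which is bounded independently of $M$.

For $\alpha=0$, take $p=\ln M$. There are at most $2M+1$ harmonics, so $\|h\|_{[p]}\le CJ(2M+1)^{1/\ln M}\le C'J$.

In both cases Theorem 1 applies with $g$ a constant multiple of $J$. Replacing $s$ by $t$ changes the evolved operator by at most $\|[H_F,A]\|/\Omega\le 2gL\|A\|/\Omega$, which is absorbed in Eq. (8). ∎

These are operator-norm bounds, so they hold for every initial state. For $\alpha>0$, one frequency gives a prescribed accuracy for chains of every length. The bounds for $\alpha>1$ are of the known type [2–5]; the new range is $\alpha\le1$.

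### C. All-to-all interactions

At $\alpha=0$, the logarithm in Theorem 2 is physical.

**Theorem 3.** *Let $\alpha=0$ and fix $\eta$. There are $c,C,M_0>0$ with the following property. For all $M\ge M_0$ and $\Omega\ge CJ\ln M$, there are a stroboscopic time $t\le1/J$ and a two-site operator $A$ of unit norm for which the left side of Eq. (8) is at least $cJ\ln M/\Omega$.*

The effect appears for the state $|\cdots\uparrow\uparrow\downarrow\downarrow\cdots\rangle$. Its domain wall acts as a Fermi surface in the tilt. Virtual hops of length $k$ across the wall contribute in proportion to $1/k$, and they multiply the coupling at the wall by approximately $1-8J\ln M/\Omega$. This is an analog of the Cooper logarithm [18].

Thus Eq. (8) has the exact dependence on $M$ and $\Omega$ in the high-frequency regime. The Kepler drive has a size-independent $O(J/\Omega)$ error precisely when $\alpha>0$.

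## III. 2D model and higher dimensions

Now take $N=M^d$ spins on a square or cubic lattice, with couplings $J_{\mathbf r}=J/|\mathbf r|^\alpha$. We apply a single gradient $\frac12\dot\theta\sum_{\mathbf n}(\boldsymbol\omega\cdot\mathbf n)\sigma^z_{\mathbf n}$ along a fixed vector with components $\omega_j\ge1$. Equation (3) becomes

$$
\Omega t=\theta+\frac{\eta}{d}\sum_{j=1}^d\frac{\sin\omega_j\theta}{\omega_j}. \tag{10}
$$

The same change of clock gives $h(\theta)=\sum_{\mathbf k}h_{\mathbf k}e^{i(\boldsymbol\omega\cdot\mathbf k)\theta}$, where $|\mathbf k|_\infty\le M$ and

$$
h_{\mathbf k}=2J_{\mathbf k}T_{\mathbf k}+\frac\eta d\sum_{j,\pm}J_{\mathbf k\pm\mathbf e_j}T_{\mathbf k\pm\mathbf e_j}. \tag{11}
$$

If the frequencies $\boldsymbol\omega\cdot\mathbf k$ are distinct, only $\mathbf k=0$ survives the average. Therefore

$$
H_F=\frac{\eta J}{2d}\sum_{\langle\mathbf m\mathbf n\rangle}\left(\sigma^x_{\mathbf m}\sigma^x_{\mathbf n}+\sigma^y_{\mathbf m}\sigma^y_{\mathbf n}\right). \tag{12}
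$$

The positivity argument with checkerboard signs bounds the renormalization factor by $M/[2d(M-1)]$. So $\eta=1$ is again optimal for large $M$. Equation (10) replaces the size-dependent numerical optimization of Ref. [1].

**Theorem 4.** *Equation (8) holds with $(L+Jt)^d$ in place of $L+Jt$, for $A$ in a cube of side $L$ and constants depending only on $\alpha$ and $d$, in each of the following cases.*

*(i) $\alpha>d-1$, $\omega_j=2^{(j-1)/d}$, and $\lambda=J/\Omega$.*

*(ii) $\alpha\ge0$ and $\omega_j=(2M+1)^{j-1}$, with $\lambda=J/\Omega$ for $\alpha>0$ and $\lambda=J\ln N/\Omega$ for $\alpha=0$. In this case Eq. (9) also holds, with $N^{-1}$ in place of $M^{-1}$.*

*Proof.* (i) For $\mathbf k\ne0$, the number $\boldsymbol\omega\cdot\mathbf k$ is a nonzero algebraic integer in $\mathbb Q(2^{1/d})$. Its $d$ conjugates have modulus at most $2d|\mathbf k|_\infty$, and their product is a nonzero integer. Hence

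$$|\boldsymbol\omega\cdot\mathbf k|\ge(2d|\mathbf k|_\infty)^{1-d}.$$

Consider the shell $R\le|\mathbf k|_\infty<2R$. Its $O(R^d)$ frequencies lie in an interval of length $O(R)$. They are separated from each other and from zero by at least $cR^{1-d}$, and each has $\|h_{\mathbf k}\|_*\le CJR^{-\alpha}$.

With $a=\alpha-d+1>0$, the shell therefore contributes at most $CJR^{1/p-a}$ to $\|h\|_{[p]}$ and at most $CJR^{-a}\ln 2R$ to $G$. For $p=1+1/a$, both sums over $R=1,2,4,\dots$ converge.

(ii) The frequencies are distinct integers, by uniqueness of expansions in base $2M+1$. Take $p=1+d/\alpha$, or $p=\ln N$ if $\alpha=0$. Then $\|h\|_{[p]}\le CJ$.

In both cases, apply Theorem 1 and replace $s$ by $t$ as before. ∎

In case (i) the drive is quasiperiodic, and nothing in it depends on $M$. In two dimensions it is a gradient along $(1,\sqrt2)$, and it works for all $\alpha>1$. Case (ii) covers the remaining exponents, but its steepest gradient and highest tone grow as $M^{d-1}$.

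## IV. Experimental considerations

The upper bounds use only $|J_{\mathbf{mn}}|\le J|\mathbf m-\mathbf n|^{-\alpha}$. They therefore hold for nonuniform or anisotropic couplings, with $\eta J_{\mathbf{mn}}/2d$ on each bond of Eq. (12). They also hold for any spin $S$, after replacing $\sigma^a$ by $2S^a$ and letting the constants depend on $S$.

The frame change $U(t)$ does not affect $\sigma^z$ measurements. For other observables it can be undone by one gradient pulse.

The main cost is the peak gradient $\Omega/(1-\eta)$. In a chain, it is $2\Omega$ for $\beta_1=0.25$, $5\Omega$ for $\beta_1=0.4$, and $50\Omega$ for $\beta_1=0.49$. As with any gradient, the total field across the sample grows with its length.

Our constants are not optimized, so the theorems fix the scaling with $\Omega$ and $M$ rather than a practical value of $\Omega/J$. They assume an ideal waveform and exclude motional and photonic modes. A $z$ gradient also leaves any $\sigma^z\sigma^z$ interaction unchanged.

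## V. Conclusion

A gradient that follows Kepler's equation turns a long-range $XX$ model into an exactly nearest-neighbor Floquet Hamiltonian of optimal strength. The driven system follows this Hamiltonian uniformly in its size, even where the interaction is not summable. In one dimension this holds for every $\alpha>0$, with a sharp logarithmic correction at $\alpha=0$.

We have not determined whether a size-independent drive can work for $0<\alpha\le d-1$. It would also be useful to find the heating time of the quasiperiodic drive.

## Supplemental Material

### 1. Locality estimates

An interaction is $k$-body if its terms act on at most $k$ sites. If $\Phi$ is $k$-body and $\Psi$ is $k'$-body, only overlapping terms contribute to $[\Phi,\Psi]$. The commutator is thus $(k+k'-1)$-body, and

$$
\|[\Phi,\Psi]\|_*\le2(k+k')\|\Phi\|_*\|\Psi\|_* . \tag{S1}
$$

For an operator $B$, let $|B|_\gamma$ be the infimum of $\sum_im_i^\gamma\|B_i\|$ over decompositions $B=\sum_iB_i$, where $B_i$ acts on $m_i\geq1$ sites. Counting overlaps gives

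$$
\|[\Phi,B]\|\le2\|\Phi\|_*|B|_1,\qquad |[\Phi,B]|_\gamma\le2k^\gamma\|\Phi\|_*|B|_{\gamma+1}. \tag{S2}
$$

The first inequality holds for any $\Phi$, and the second for $k$-body $\Phi$.

Write $E_sB=e^{ih_0s}Be^{-ih_0s}$. We use the Lieb–Robinson bound [19] in the following form. If $h_0$ is nearest neighbor with $\|h_0\|_*\le g$ and $B$ acts on a set $X$, then $E_sB$ is within $C|X|e^{Cgs-R}\|B\|$ of an operator supported within distance $R$ of $X$.

Telescoping over $R=\lceil Cgs+\ln|X|\rceil+j$, with $j\ge0$, gives

$$
|E_sA|_1\le C(L+gs)^d\|A\|,\qquad |E_sB|_\gamma\le C_\gamma|B|_{\gamma+1}. \tag{S3}
$$

The first inequality is for $A$ in a cube of side $L$. The second is for $d=1$ and bounded $gs$.

The norm (7) is invariant under frequency shifts and bounds each $\|h_\nu\|_*$. Also, for any $u(\theta)$ and $l>0$,

$$
\sum_{k>0}e^{-kl}\|u_k\|_*\le\varphi(l)\|u\|_{[p]},\qquad \varphi(l)=1+l^{1/p-1}. \tag{S4}
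$$

To see this, let $\rho(x)=\sum_{x\le\nu<x+1}\|u_\nu\|_*$. The left side is at most $\int_{-1}^0\rho\,dx+\int_0^\infty\rho\,e^{-lx}dx$, and Hölder's inequality gives Eq. (S4).

The key point is that $\varphi$ is integrable at $l=0$ for every finite $p$:

$$
\tau(l)=\int_0^l\varphi(l')\,dl'=l+p\,l^{1/p}\le2l+p .
$$

### 2. Convergence of the flow

Put $\epsilon=1/\Omega$, so that $i\partial_\theta V=\epsilon hV$. We may assume $\lambda\le1/1280$, since Theorem 1 is otherwise trivial for large $C$.

Starting from $h(0,\theta)=h(\theta)$, consider the flow [14,16]

$$
\partial_lh=\partial_\theta K-i\epsilon[K,h],\qquad K(l,\theta)=i\sum_\nu\operatorname{sgn}(\nu)\,h_\nu(l)\,e^{i\nu\theta}. \tag{S5}
$$

In components,

$$\partial_lh_\nu=-|\nu|h_\nu+\epsilon\sum_\mu\operatorname{sgn}(\mu)[h_\mu,h_{\nu-\mu}].$$

For $\nu>0$, the terms with $0<\mu<\nu$ cancel in pairs. Setting $h_\nu(l)=e^{-|\nu|l}u_\nu(l)$, we obtain for $\nu\ge0$

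$$
\partial_lu_\nu=\epsilon[u_\nu,u_0]+2\epsilon\sum_{k>0}e^{-2kl}[u_{\nu+k},u_{-k}], \tag{S6}
$$

and $u_{-\nu}=u_\nu^\dagger$.

We solve Eq. (S6) by a series $u=\sum_n\epsilon^nu^{(n)}$, with $u^{(0)}=h$ and $u^{(n)}(0)=0$ for $n\ge1$. By induction, $u^{(n)}$ is $(n+2)$-body.

Let $a^{(n)}_\nu=\|u^{(n)}_\nu\|_*$ and $b_n=\|u^{(n)}\|_{[p]}$. Equation (S1) gives, for every $\nu$,

$$
\|\partial_lu^{(n)}_\nu\|_*\le2(n+3)\sum_{i+j=n-1}\Big[a^{(i)}_\nu a^{(j)}_0+2\sum_{k>0}e^{-2kl}\big(a^{(i)}_{\nu+k}+a^{(i)}_{\nu-k}\big)a^{(j)}_k\Big].
$$

Take the norm (7), using the triangle inequality, shift invariance, and Eq. (S4). Since $2(n+3)(1+4\varphi)\le40n\varphi$,

$$
b_n(l)\le40n\int_0^ldl'\,\varphi(l')\sum_{i+j=n-1}b_i(l')\,b_j(l').
$$

Induction then gives $b_n\le \mathrm{Cat}_n\,g\,(40g\tau)^n$, where $\mathrm{Cat}_n\le4^n$ are the Catalan numbers. Therefore

$$
\epsilon^nb_n(l)\le g\,z(l)^n,\qquad z(l)=160\,\epsilon g\,\tau(l). \tag{S7}
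$$

Let $l_*=\Omega/(1280g)\ge1$. Then $z\le1/2$ on $[0,l_*]$, and $z(1)\le320\lambda$.

Equation (S6) never creates a frequency larger than the initial maximum. On the finite lattice, the series and its $\theta$ derivatives therefore converge absolutely, and they solve Eq. (S5) on $[0,l_*]$.

Define the unitary $W(l,\theta)$ by $\partial_lW=-i\epsilon KW$ and $W(0,\theta)=1$. The operator

$$Wh(0,\theta)W^\dagger+\tfrac i\epsilon(\partial_\theta W)W^\dagger$$

obeys the linear equation (S5) for the given $K$, with the same initial value, so it equals $h(l,\theta)$. Consequently $W(l,\theta)V(\theta)W(l,0)^\dagger$ is the propagator of $h(l,\theta)$.

Equations (S4) and (S7) give $\|K\|_*\le4g\varphi(l)$, so $\epsilon\int_0^1\|K\|_*dl\le8\lambda$. Since $\partial_l(W^\dagger BW)=i\epsilon W^\dagger[K,B]W$, Eq. (S2) yields, for $l\le1$,

$$
\|W^\dagger BW-B\|=\|WBW^\dagger-B\|\le C\lambda|B|_1 . \tag{S8}
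$$

### 3. Proof of Theorem 1(a)

Stop the flow at $l=1$. Then

$$
h(1,\theta)=h_0+\partial_\theta S+\sum_{n\ge1}R_n,\qquad S=\sum_{\nu\ne0}\frac{e^{-|\nu|}}{i\nu}h_\nu e^{i\nu\theta},
$$

where $R_n$ is the $(n+2)$-body part of order $\epsilon^n$. By Eqs. (S4) and (S7),

$$
\|S\|_*\le G,\qquad\|\partial_\theta S\|_*\le4g,\qquad\|R_n\|_*\le5g(320\lambda)^n .
$$

The Hamiltonian is now summable, uniformly in the volume.

Apply the further unitary $e^{i\epsilon S}$. With $\operatorname{ad}_S=[S,\cdot\,]$, the new Hamiltonian is

$$
\tilde h=e^{i\epsilon\operatorname{ad}_S}h(1,\theta)-\int_0^1dx\,e^{i\epsilon x\operatorname{ad}_S}\partial_\theta S .
$$

For $k$-body $\Phi$, iterating Eq. (S1) gives

$$\sum_{j\ge0}\frac{\epsilon^j}{j!}\|\operatorname{ad}_S^j\Phi\|_*\le(1-2\epsilon G)^{-k-2}\|\Phi\|_*.$$

The two $\partial_\theta S$ terms cancel at zeroth order, and $\epsilon G\le\lambda$. Hence

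$$
\|\tilde h-h_0\|_*\le Cg\lambda+5g\sum_{n\ge1}\frac{(320\lambda)^n}{(1-2\lambda)^{n+4}}\le C'g\lambda . \tag{S9}
$$

The combined unitary $\mathcal W=e^{i\epsilon S}W(1,\theta)$ also satisfies Eq. (S8).

Let $\tilde V$ be the propagator of $\tilde h$. Then $V(s)=\mathcal W(\Omega s)^\dagger\,\tilde V(s)\,\mathcal W(0)$, and

$$
\tilde V^\dagger B\tilde V-E_sB=i\int_0^sds'\,\tilde V(s')^\dagger\big[\tilde h(\Omega s')-h_0,\;E_{s-s'}B\big]\tilde V(s') . \tag{S10}
$$

The triangle inequality bounds $\|V^\dagger AV-E_sA\|$ by

$$
\|\mathcal WA\mathcal W^\dagger-A\|+\|\tilde V^\dagger A\tilde V-E_sA\|+\|\mathcal W(0)^\dagger(E_sA)\mathcal W(0)-E_sA\| .
$$

By Eqs. (S3) and (S8), the first and third terms are at most $C\lambda(L+gs)^d\|A\|$. By Eqs. (S2), (S3), (S9), and (S10), the second is at most $C\lambda gs(L+gs)^d\|A\|$. ∎

### 4. Proof of Theorem 1(b)

Let $q=p/(p-1)$. For integer frequencies, Hölder's inequality gives

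$$\sum_{k\ne0}\frac{\|h_k\|_*}{|k|}\le2g\,\zeta(q)^{1/q}\le2pg,$$

since $\zeta(q)\le q/(q-1)=p$.

Now run the flow to $l_*$. For $l\ge1$ we have $\sum_{k\ge1}e^{-kl}\le2e^{-l}$. The order-$n$ oscillating part of $h(l,\theta)$ therefore has local norm at most $4ge^{-l}z^n$. The same bound holds for the order-$n$ part of $K$, so Eq. (S8) remains valid up to $l_*$.

For $l\ge1$, Eqs. (S6) and (S7) also give

$$
\epsilon^n\|\partial_lu_0^{(n)}\|_*\le8n(n+3)\,\epsilon g^2e^{-2l}z(l)^{n-1},\qquad z(l)\le\min(\tfrac12,C\lambda l). \tag{S11}
$$

Let $H_*=u_0(l_*)$. Integrating Eq. (S11), and using Eq. (S7) at $l=1$, we find $\|H_*-h_0\|_*\le Cg\lambda$.

Applying Eq. (S1) order by order gives $\|[h(l_*,\theta),H_*]\|_*\le Cg^2e^{-l_*}$. Any interaction satisfies $\|\Phi\|\le N\|\Phi\|_*$. In the transformed frame, $H_*$ thus changes by at most $CNg^2se^{-l_*}$ in norm.

Replacing $H_*$ by $h_0$ costs $CNg\lambda$. Undoing the two frame changes costs the same, by Eq. (S8) and $|h_0|_1\le Ng$. This proves (b) with $c=1/1280$. ∎

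### 5. Proof of Theorem 3

Take $d=1$, $\alpha=0$, $p=\ln M$, and let $\lambda=J\ln M/\Omega$ be small. Let $s=t\le1/J$ be stroboscopic, so that $W(l_*,\Omega s)=W(l_*,0)\equiv W$. All $O(\cdot)$ terms below are uniform in $M$ and $\Omega$.

*First-order expansion.* Equation (S6) gives

$$u_0^{(1)}(l)=\sum_{k\ge1}\frac{1-e^{-2kl}}{k}[h_k,h_{-k}].$$

By Eqs. (S7) and (S11), the orders $n\ge2$ contribute $O(J\lambda^2)$ to $H_*$. Also, $e^{-l_*}=O(\lambda^2)$. In local norm, therefore,

$$
h(l_*,\theta)=h_0+\epsilon H_1+O(J\lambda^2),\qquad H_1=\sum_{k\ge1}\frac{[h_k,h_{-k}]}{k}.
$$

Similarly, the orders $n\ge1$ contribute $O(\lambda^2)$ to $\epsilon\int_0^{l_*}\|K\|_*dl$. At $\theta=0$, the zeroth order of $K$ integrates to

$$\bar K=i\sum_{k\ne0}\frac{1-e^{-|k|l_*}}{k}h_k.$$

The interactions $H_1$ and $\bar K$ are three- and two-body, with local norms $O(J^2\ln M)$ and $O(J\ln M)$.

Let $\tilde V$ now denote the propagator of $h(l_*,\theta)$. Iterating the identities behind Eqs. (S8) and (S10) once gives

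$$
W^\dagger BW=B+i\epsilon[\bar K,B]+O(\lambda^2),\qquad WBW^\dagger=B-i\epsilon[\bar K,B]+O(\lambda^2),
$$

$$
\tilde V^\dagger B\tilde V=E_sB+i\epsilon\int_0^sds'\,E_{s'}[H_1,E_{s-s'}B]+O(\lambda^2).
$$

These hold in operator norm whenever each $|B|_\gamma$ is bounded. By Eqs. (S2) and (S3), that property is preserved by $E_s$ and by commutators with few-body interactions of bounded local norm. It therefore holds for all operators that arise from a two-site $A$.

Insert these expansions into $V=W^\dagger\tilde VW$, and use

$$[\bar K,E_sA]-E_s[\bar K,A]=\int_0^sds'\,E_{s'}\big[i[\bar K,h_0],E_{s-s'}A\big].$$

With $H_1'=H_1+i[\bar K,h_0]$, we obtain

$$
\begin{aligned}
V^\dagger AV-E_sA&=i\epsilon\int_0^sds'\,E_{s'}[H_1',E_{s-s'}A]+O(\lambda^2)\\
&=i\epsilon s\,[H_1',A]+O(\lambda J^2s^2)+O(\lambda^2).
\end{aligned} \tag{S12}
$$

The last step replaces each $E$ by the identity, which costs one further commutator with $h_0$.

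*The domain wall.* Label the two central sites $0$ and $1$. Let $|D\rangle$ have spins up for $n\le0$ and down for $n\ge1$. Define

$$|D'\rangle=\sigma_1^+\sigma_0^-|D\rangle,\qquad A=i(\sigma_1^+\sigma_0^--\sigma_0^+\sigma_1^-).$$

Then $A|D\rangle=i|D'\rangle$, so

$$\langle D|\,i[H_1',A]\,|D\rangle=-2\operatorname{Re}\langle D'|H_1'|D\rangle.$$

The operator $T_r$ raises $P=\frac12\sum_nn\sigma^z_n$ by $r$, and $P$ is larger by $1$ in $|D'\rangle$ than in $|D\rangle$. Only the terms of $\bar K$ with $|k|\le3$ can contribute to $\langle D'|[\bar K,h_0]|D\rangle$, which is therefore $O(J^2)$.

For $k\ge2$, the part of $[h_k,h_{-k}]$ that raises $P$ by $1$ is

$$2\eta J^2\big([T_{k+1},T_{-k}]+[T_k,T_{1-k}]\big).$$

Since $T_{-k}|D\rangle=0$ for $k\ge1$,

$$
\langle D'|[T_{k+1},T_{-k}]|D\rangle=-\langle D'|T_{-k}T_{k+1}|D\rangle .
$$

At most two intermediate states contribute: the one with flipped spins at $(0,k+1)$ and the one with flipped spins at $(-k,1)$. Both exist for $k<\lfloor M/2\rfloor$, and the matrix element is then $-2$. The values $k=1$ and $\lfloor M/2\rfloor\le k\le M$ contribute $O(J^2)$ to $\langle D'|H_1|D\rangle$. Thus

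$$
\langle D'|H_1'|D\rangle=-8\eta J^2\ln M+O(J^2).
$$

Equation (S12) now gives

$$
\langle D|V^\dagger AV-E_sA|D\rangle=\lambda\Big[16\eta Js\big(1+O(1/\ln M)\big)+O(J^2s^2)+O(\lambda)\Big].
$$

Fix a small constant $c_1$, depending only on $\eta$, and choose a stroboscopic time with $c_1/2\le Js\le c_1$. Such a time exists when $\lambda$ is small. For large $M$ and small $\lambda$, the bracket is at least $4\eta c_1$. ∎
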